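\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{defin}{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title{RECURRENCE, FORMAL KILLING FIELDS\\ AND SMOOTH PROJECTIVE FACTORS}
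\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a non-compact simple Lie group $G$ act on a compact manifold $M$, preserving a rigid analytic structure of algebraic type, with an ergodic stationary measure of full support. Nevo and Zimmer proved that either an open dense conull part of $M$ fibers equivariantly over a flag manifold of $G$, or the Lie algebra of $G$ embeds in that of the Zariski closure of the Gromov representation of $\pi_1(M)$. We give a short proof starting from the definitions. It rests on two observations.

1) A recurrent point of a unipotent flow produces a formal Killing field which acts on the global Killing fields as an element of the Lie algebra of the monodromy. A linear ordinary differential equation integrates this field.

2) One recurrent point with a dense $G$-orbit determines a subalgebra of the Lie algebra of $G$. The first alternative holds if this subalgebra is proper, and the second holds if it is not.

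The proof uses neither Gromov's Frobenius and centralizer theorems, nor algebraic hulls, nor Borel density, nor the identification of the Poisson boundary.
\end{abstract}

\section{Introduction and statement of results}

The aim of this note is to give an elementary proof of the main theorem of Nevo and Zimmer \cite{nz} on actions preserving a rigid geometric structure. Gromov \cite{gromov} introduced these structures and showed that, in the analytic case, an action of a non-compact simple group preserving such a structure and a finite volume forces the fundamental group to have a large linear representation (see also \cite{zproc}, \cite{cq}, \cite{an}, \cite{melnick}). Without an invariant volume this fails, as the conformal sphere shows. The theorem of Nevo and Zimmer says that, for the following class of actions, every failure is explained by a flag manifold.

\begin{defin}{\bf Rigid analytic stationary systems \cite{nz}.}
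Such a system $(M,\omega,G,\nu)$ consists of
\begin{enumerate}
\item a compact connected analytic manifold $M$ carrying a rigid analytic structure $\omega$ of algebraic type (see \S 3.1);
\item a connected non-compact Lie subgroup $G\subset\Aut(M,\omega)$ whose Lie algebra $\fg$ is simple;
\item a $G$-ergodic probability measure $\nu$ with $\supp\nu=M$, satisfying $\mu*\nu=\nu$ for some admissible probability measure $\mu$ on $G$.
\end{enumerate}
\end{defin}

Of admissibility we use only that some convolution power of $\mu$ is absolutely continuous. The finiteness conditions placed in \cite{nz} on the center and the fundamental group of $G$ will not be needed. A subset of $M$ is \emph{generic} if it is open, dense and conull.

Let $\fk$ be the Lie algebra of Killing fields on the universal cover $\tilde M$, which is finite dimensional (Lemma \ref{integration}). We identify $X\in\fg$ with the vector field generating the flow $\exp(-tX)$, on $M$ or on $\tilde M$, so that $\fg\subset\fk$. Deck transformations act on $\fk$ and fix $\fg$ pointwise. Their action on the centralizer $\fz$ of $\fg$ in $\fk$ is the \emph{Gromov representation}, and $\overline\Gamma\subset\GL(\fz)$ denotes the Zariski closure of its image. Using the normalizer $\fg\oplus\fz$ in place of $\fz$ gives the same group.

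The result to be proved is \cite[Thm.~1.1]{nz}:

\begin{theorem}\label{main}{\bf The Nevo--Zimmer dichotomy.}
Every rigid analytic stationary system has at least one of the following properties.
\begin{enumerate}
\item Some $G$-invariant generic set $M_0\subset M$ admits a smooth $G$-equivariant map onto $G/Q$, with $Q$ a proper parabolic subgroup.
\item $\Lie(\overline\Gamma)$ has a subalgebra isomorphic to $\fg$.
\end{enumerate}
In particular, the first property holds if all linear representations of $\pi_1(M)$ have virtually solvable image.
\end{theorem}

We deduce it from a statement involving no measure and no compactness. Fix an Iwasawa decomposition $G=KAN$, with minimal parabolic subgroup $P\supset AN$, and put $\fn=\Lie(N)\neq0$. A point $x$ is \emph{recurrent} for a vector field with flow $f^t$ if $f^{t_i}(x)\to x$ for some sequence $t_i\to\infty$.

\begin{theorem}\label{point}{\bf The dichotomy from a single recurrent point.}
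Let $M$ be a connected analytic manifold with a rigid analytic structure $\omega$ of algebraic type, and let $G\subset \Aut(M,\omega)$ be as above. Suppose that some $x\in M$ has a dense $G$-orbit and is recurrent for each element of a basis of $\fn$. Then either a $G$-invariant open neighborhood of $x$ admits an analytic equivariant map onto $G/Q$, with $Q$ a proper parabolic subgroup, or $\fg$ embeds in $\Lie(\overline\Gamma)$.
\end{theorem}

The same argument gives the second main result of \cite{nz}, as we show at the end of \S 5.

Let us describe the method. Let $H\subset\GL(\fk)$ be the Zariski closure of the image of the deck group, and let $\fh$ be its Lie algebra. For $x\in M$ and $y\in\tilde M$ above $x$, put
\begin{equation}\label{defs}
\begin{aligned}
\fs&=\{Z\in\fk:\ \ad_\fk Z\in\fh\},\\
\psi(x)&=\{X\in\fg:\ X(y)=Z(y)\text{ for some }Z\in\fs\}.
\end{aligned}
\end{equation}
Then $\psi(x)$ is a subalgebra of $\fg$, and recurrence forces $\psi(x)\supset\fn$ (\S 4). If $\psi(x)\ne\fg$, the map $\psi$ gives the projective factor. If $\psi(x)=\fg$, Levi's theorem puts a copy of $\fg$ in $\fs$, and hence in $\fh$.

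The proof in \cite{nz} goes through a sequence of reductions, concerning stabilizers, the smooth algebraic hull along the orbits, and evaluation maps. It then appeals to the proofs of the centralizer and representation theorems in \cite{zproc}. The earlier work closest to ours is that of An \cite{an}, who proves those two theorems together for measure-preserving actions. The idea of adjoining to $\omega$ the jets of Killing fields, taken modulo the Zariski closure of the monodromy, is his, and develops \cite[\S 5.2]{gromov}. Our $\fs$ is a version of his Zariski hull of the fundamental group. Related constructions for Cartan geometries appear in \cite{bfm} and \cite{melnick}.

The shortest route to Theorem \ref{main} that we know through the literature is to apply \cite[Thm.~1.2]{an} to $AN$. That result depends on a Borel density theorem for algebraic quotients. Like \cite{nz}, it also depends on Gromov's Frobenius theorem, which integrates infinitesimal isometries of a fixed finite order to local isometries. Our simplification is to remove both. Since we work at one point and with one flow at a time, a single locally closed orbit replaces the density theorem. Since we differentiate before integrating, and impose the equations to all orders, only a linear system has to be solved.

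Several of the remaining ingredients are classical, and we include their proofs so that the argument is complete. Lemma \ref{measure} is a weak form of a theorem of Furstenberg \cite{furst}, proved here by the martingale estimate of Guivarc'h and Raugi \cite{gr}. Lemma \ref{integration} goes back to Nomizu \cite{nomizu}, Amores \cite{amores} and Gromov, and Candel and Quiroga-Barranco \cite{cq} already approach the centralizer theorem through infinitesimal Killing fields. Recurrence was used by Dani \cite{dani} to prove Borel density, and by Frances \cite{frances} to produce Killing fields in Lorentz geometry.

Apart from textbook Lie theory, martingale convergence and Poincar\'e recurrence, we quote only the following standard fact (see \cite[\S 3.1 and Thm.~2.1.14]{zbook}).

\medskip
\noindent{\bf (A)} \emph{If a real algebraic group acts algebraically on a real algebraic variety, then in the Hausdorff topology each stabilizer has finitely many connected components, and each orbit is locally closed and is homeomorphic to the coset space under the orbit map.}

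\section{Stationary measures and projective factors}

The geometric structure plays no part in this section.

\subsection{Measures invariant under $N$}

\begin{lemma}\label{measure}{\bf From stationary to $N$-invariant measures.}
Let $G$ act continuously on a compact metric space $M$, and let $\nu$ be a probability measure which is stationary under an admissible measure $\mu$. If $T$ is a $G$-invariant Borel set with $\nu(T)=1$, then $\lambda(T)=1$ for some $N$-invariant probability measure $\lambda$.
\end{lemma}

\begin{proof}
Replacing $\mu$ by a convolution power, we may assume that it is absolutely continuous and that $\supp\mu\supset g_0B$, for some $g_0\in G$ and some compact neighborhood $B$ of the identity.

Let $w_j=g_1\cdots g_j$, where $g_1,g_2,\dots$ are independent with law $\mu$. For each $f\in C(M)$ the sequence $(w_j\nu)(f)$ is a bounded martingale. So almost surely $w_j\nu$ converges weakly to a probability measure $\nu_\infty$. The mean of $\nu_\infty$ is $\nu$, and thus $\nu_\infty(T)=1$ almost surely.

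Put $F_j(g)=(w_jg\nu-w_j\nu)(f)$. Martingale increments are orthogonal, so
$$\mathbb E\sum_j\int F_j^2\,d\mu\le\|f\|_\infty^2 .$$
Hence $F_j\to0$ in $L^2(\mu)$ almost surely. The $F_j$ are equicontinuous, because $\nu=\mu*\nu$ gives $|F_j(g)-F_j(g')|\le\|f\|_\infty\|g\mu-g'\mu\|$, and translation is continuous in $L^1(G)$. Therefore $F_j\to 0$ uniformly on $g_0B$. Let $f$ range over a countable dense set, fix a typical sample path, and put $h_j=w_jg_0$. Then
\begin{equation}\label{limit}
h_jb_j\nu\to\nu_\infty\quad\text{for every sequence } b_j\in B .
\end{equation}

Write $h_j=\kappa_ja_j\kappa_j'$, with $\kappa_j,\kappa'_j\in K$ and $a_j$ in the closed positive Weyl chamber. Moving central factors from $\kappa_j$ to $\kappa_j'$ and passing to a subsequence, we may assume $\kappa_j\to\kappa$. The operators $\Ad(a_j\kappa_j')^{-1}$ are uniformly bounded on $\fn$. So for $X\in\fn$ small, all the elements $b_j=(a_j\kappa_j')^{-1}\exp(X)\,a_j\kappa_j'$ lie in $B$. Now
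$$\exp(X)\,\kappa_j^{-1}h_j\nu=\kappa_j^{-1}h_jb_j\nu ,$$
and by (\ref{limit}) the measure $\lambda=\kappa^{-1}\nu_\infty$ is fixed by $\exp X$. These elements generate $N$, and $\lambda(T)=\nu_\infty(T)=1$.
\end{proof}

\subsection{Subalgebras containing $\fn$}

Let $\Gr_d(\fg)$ be the Grassmannian of $d$-dimensional subspaces of $\fg$, with the adjoint action of $G$.

\begin{lemma}\label{factor}{\bf A criterion for a projective factor.}
Let $G$ act on an analytic manifold $M_1$, let $x\in M_1$ have a dense orbit, and let $\chi:M_1\to\Gr_d(\fg)$ be analytic and equivariant. Put $\fl=\chi(x)$.
\begin{enumerate}
\item The invariant set $M_0=\chi^{-1}(G\cdot\fl)$ is open.
\item If $\fl$ is a subalgebra with $\fn\subset\fl\neq\fg$, then $M_0$ admits an analytic equivariant map onto $G/Q$, with $Q$ a proper parabolic subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Ad(G)$ is the identity component of the real algebraic group $\Aut(\fg)$. By (A), the orbit $G\cdot\fl\cong G/N_G(\fl)$ is an embedded submanifold, open in its closure. This closure contains $\chi(M_1)$, which proves (1).

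For (2), it suffices to find a proper parabolic subgroup containing $N_G(\fl)$. Consider the closed set
$$S=\{gP\in G/P:\ \Ad(g)\fn\subset\fl\}.$$
It is non-empty. It is not all of $G/P$, since the conjugates of $\fn$ span the simple algebra $\fg$. Its stabilizer $Q$ is therefore a proper closed subgroup, and $Q\supset N_G(\fl)\supset N$. By the Bruhat decomposition, $N$ and $P$ have the same orbits on $G/P$. Hence $Q\supset P$, that is, $Q$ is parabolic.
\end{proof}

\section{Rigid geometric structures: formal Killing fields}

\subsection{Definitions}

We recall the definitions of \cite{gromov}. Let $n=\dim M$, and let $D^j$ be the real algebraic group of $j$-jets at $0$ of local diffeomorphisms of $\R^n$ fixing $0$. An analytic \emph{structure of algebraic type}, of order $r\ge1$, is an analytic $D^r$-equivariant map $\omega$ from the bundle of $r$-frames of $M$ to a smooth real algebraic variety $V$ with an algebraic right action of $D^r$. Its lift to $\tilde M$ is also denoted by $\omega$.

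By a chart we mean an analytic diffeomorphism $c$ from an open subset of $\R^n$ to an open subset of the manifold. In a chart the structure becomes the $V$-valued function $c^*\omega(u)=\omega(j^r_0(c\circ\tau_u))$, where $\tau_u$ is translation by $u$. A change of coordinates $\phi$ gives $(c\circ\phi)^*\omega=\phi^*(c^*\omega)$, where
\begin{equation}\label{change}
(\phi^*\sigma)(u)=\sigma(\phi(u))\cdot j_0^r(\tau_{-\phi(u)}\circ\phi\circ\tau_u).
\end{equation}
Taking $k$-jets at $0$ in (\ref{change}) defines an algebraic right action of $D^{k+r}$ on the variety $J^k(V)$ of $k$-jets at $0$ of maps $\R^n\to V$. The structure is \emph{rigid} if there is an $l\geq 0$ such that, for every chart $c$ defined at $0$, the stabilizer of $j_0^l(c^*\omega)$ in $D^{l+r}$ maps injectively to $D^{l+r-1}$.

For a vector field $Y$ with local flow $\phi^t$, put $L_Y\sigma=\frac{d}{dt}\big|_{t=0}(\phi^t)^*\sigma$. By (\ref{change}), if $\sigma=c^*\omega$, then in local coordinates on $V$ the map $Y\mapsto L_Y\sigma$ is a linear differential operator of order at most $r$ with analytic coefficients. The smooth solutions of $L_Y\sigma=0$ are the \emph{Killing fields}, that is, the fields whose flows preserve $\omega$. A solution in formal power series at a point is a \emph{formal Killing field} at that point.

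\subsection{Integration}

\begin{lemma}\label{integration}{\bf Formal Killing fields are global.}
Let $\omega$ be rigid and analytic. Then Killing fields are analytic, $\dim\fk<\infty$, and every formal Killing field at a point of $\tilde M$ is the Taylor series of a unique element of $\fk$.
\end{lemma}

\begin{proof}
Put $m=l+r$. Work with $\sigma=c^*\omega$ on a ball $U\subset\R^n$ so small that $\sigma(U)$ lies in a coordinate patch of $V$. In terms of $\xi=(\partial^\alpha Y)_{|\alpha|<m}$ and $\eta=(\partial^\alpha Y)_{|\alpha|=m}$, the equations $\partial^\beta(L_Y\sigma)=0$, $|\beta|\le l$, read
$$E(u)\,\eta=F(u)\,\xi ,$$
where $E$ and $F$ are analytic matrices on $U$.

Each $E(u)$ is injective. Indeed, translate $u$ to $0$, and suppose that $j_0^{m-1}Y=0$ and $j_0^l(L_Y\sigma)=0$. The flow of $Y$ then defines a one-parameter subgroup of $D^m$ which fixes $j^l_0\sigma$ and is trivial in $D^{m-1}$. By rigidity it is trivial, so $j^m_0Y=0$.

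Hence every Killing field, smooth or formal, satisfies $\eta=(E^{\top}E)^{-1}E^{\top}F\xi$. This gives a system $\partial_i\xi=C_i(u)\xi$, $1\le i\le n$, with the $C_i$ analytic on $U$. Fix $p\in U$. Along the segment from $p$ to $u\in U$, the system becomes the linear equation
\begin{equation}\label{ode}
\frac{d\xi}{dt}=\sum_i(u_i-p_i)\,C_i\bigl(p+t(u-p)\bigr)\,\xi,\qquad 0\le t\le1 .
\end{equation}
In particular, a Killing field on $U$ is determined by the vector $\xi(p)$.

Conversely, let $\hat Y$ be a formal Killing field at $p$, with associated series $\hat\xi$. Solve (\ref{ode}) with initial value $\hat\xi(p)$, and call the value at time one $\xi(u)$. The equation is linear and depends analytically on $u$, so $\xi$ is defined and analytic on all of $U$. Formal solutions of (\ref{ode}) are determined by their initial values. So the Taylor series of $\xi$ at $p$ agrees with $\hat\xi$ on every line through $p$, and hence equals $\hat\xi$. The component $\alpha=0$ of $\xi$ is thus an analytic vector field $Y$ on $U$ with Taylor series $\hat Y$. The analytic function $L_Y\sigma$ has zero Taylor series at $p$, so $Y$ is a Killing field.

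We have shown that, for every such $U$ and every $p\in U$, the Killing fields on $U$ are analytic and correspond bijectively to the formal Killing fields at $p$. The sheaf of Killing fields is therefore locally constant, with finite dimensional stalks. On the simply connected manifold $\tilde M$ it is constant.
\end{proof}

\section{Recurrence and the monodromy of Killing fields}

In this section $(M,\omega)$ and $G$ are as in Theorem \ref{point}, and $H$, $\fh$, $\fs$, $\psi$ are as in (\ref{defs}). Like the deck group, $H$ consists of automorphisms of the Lie algebra $\fk$ which fix $\fg$ pointwise. The following is the main step of the proof.

\begin{prop}\label{recurrence}{\bf Recurrence produces Killing fields.}
If $X\in\fg$ is nilpotent and $x\in M$ is recurrent for $X$, then $X\in\psi(x)$.
\end{prop}

\begin{proof}
Let $y\in\tilde M$ lie above $x$, and let $f^t$ be the flow of $X$ on $\tilde M$. Fix $k\ge0$. For a chart $c$ of $\tilde M$ defined at $0$, record the $k$-jets of the structure and of all the Killing fields:
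$$\Phi(c)=\bigl(j_0^k(c^*\omega),\ W\mapsto j_0^k(c^*W)\bigr)\ \in\ J^k(V)\times\Hom\bigl(\fk,J^k(\R^n)\bigr).$$
A nilpotent element of $\fg$ acts nilpotently in every finite dimensional representation, so $\ad X=\ad_\fk X$ is nilpotent. It also commutes with $H$. Therefore
$$(\sigma,\epsilon)\cdot(t,h,\phi)=\bigl(\phi^*\sigma,\ \phi^*\circ\epsilon\circ e^{t\ad X}h\bigr)$$
defines an algebraic right action of $R=\R\times H\times D^{k+r}$ on this variety. If $\gamma$ is a deck transformation, then $\gamma\circ f^t$ preserves $\omega$, and pulls back Killing fields by $e^{t\ad X}\gamma^*$. Thus
\begin{equation}\label{equiv}
\Phi(\gamma\circ f^t\circ c\circ\phi)=\Phi(c)\cdot(t,\gamma^*,\phi).
\end{equation}

Fix a chart with $c(0)=y$, independent of $k$, and put $v=\Phi(c)$. By recurrence there are $t_i\to\infty$, deck transformations $\gamma_i$ and points $u_i\to0$ with $\gamma_if^{t_i}(y)=c(u_i)$. The charts $\gamma_i\circ f^{t_i}\circ c$ and $c\circ\tau_{u_i}$ send $0$ to the same point, so they differ by a coordinate change $\phi_i$ fixing $0$. By (\ref{equiv}),
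$$v\cdot(t_i,\gamma_i^*,\phi_i)=\Phi(c\circ\tau_{u_i})\longrightarrow v .$$
By (A), we can write $(t_i,\gamma_i^*,\phi_i)=s_ie_i$, with $s_i$ in the stabilizer $R_v$ and $e_i$ tending to the identity. So the projection of $R_v$ to $\R$ is unbounded. As $R_v$ has finitely many components, its identity component projects onto $\R$.

Hence $R_v$ contains a one-parameter subgroup $(t,e^{-t\delta},\phi^{-t})$, where $\delta\in\fh$ and $\phi^t$ is the jet of the flow of a vector field $Y$ with $Y(0)=0$. We work in the chart $c$ and drop it from the notation. Differentiating at $t=0$ gives
$$j_0^k(L_Y\omega)=0,\qquad j_0^k\bigl([X,W]-\delta W-[Y,W]\bigr)=0\quad(W\in\fk).$$
Since $X$ is a Killing field, $Z=X-Y$ satisfies
\begin{equation}\label{linear}
Z(0)=X(0),\qquad j_0^k(L_Z\omega)=0,\qquad j_0^k\bigl([Z,W]-\delta W\bigr)=0\quad(W\in\fk).
\end{equation}

Now take the equations (\ref{linear}) for all $k$ together. They form an inhomogeneous linear system in the coordinates of $\delta\in\fh$ and the Taylor coefficients of $Z$. Each equation involves finitely many unknowns, and we have just solved every finite subsystem. It follows that the whole system has a solution. Indeed, the right-hand sides give a well-defined linear functional on the span of the left-hand sides, and it extends to the span of all the unknowns.

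The solution consists of an element $\delta\in\fh$ and a formal Killing field at $y$. By Lemma \ref{integration}, the latter is the Taylor series of some $Z\in\fk$. For each $W\in\fk$ the Killing field $[Z,W]-\delta W$ has zero Taylor series at $y$, so it vanishes. Thus $\ad Z=\delta\in\fh$ and $Z(y)=X(y)$, as required.
\end{proof}

\begin{lemma}\label{psi}{\bf Properties of $\fs$ and $\psi$.}
\begin{enumerate}
\item $\fs$ is a subalgebra of $\fz$, invariant under deck transformations.
\item For $y$ above $x$, the space $\fd_y=\{(X,Z)\in\fg\oplus\fs:X(y)+Z(y)=0\}$ is a subalgebra, and $\psi(x)$ is its projection to $\fg$. In particular, $\psi(x)$ is a subalgebra.
\item $\psi$ is well defined and $G$-equivariant. On some non-empty invariant open set $M_1\subset M$, it is an analytic map to a Grassmannian $\Gr_d(\fg)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\fs$ is the preimage of $\fh$ under the homomorphism $\ad$. Moreover, $\fh$ annihilates $\fg$ and is normalized by the deck group.

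(2) By (1), the map $(X,Z)\mapsto X+Z$ is a homomorphism, and the vector fields vanishing at $y$ form a subalgebra.

(3) By (1), the values of $\fs$ at $y$ project to a subspace $\mathcal S_x\subset T_xM$ which does not depend on the choice of $y$, and $g\mathcal S_x=\mathcal S_{gx}$ for $g\in G$. Now $\psi(x)$ is the kernel of the evaluation map $\fg\to T_xM/\mathcal S_x$. Restrict first to the set where $\dim\mathcal S_x$ is maximal, and then to its subset $M_1$ where this map has maximal rank. Both sets are non-empty, open and invariant. Over $M_1$, the space $\psi(x)$ is the kernel of an analytic bundle map of constant rank.
\end{proof}

\section{Proofs of Theorem \ref{point} and Theorem \ref{main}}

\noindent{\bf Proof of Theorem \ref{point}.}

By Proposition \ref{recurrence}, the subalgebra $\psi(x)$ contains $\fn$. Since the orbit of $x$ is dense, $x$ lies in the set $M_1$ of Lemma \ref{psi}. If $\psi(x)\ne\fg$, then Lemma \ref{factor}, with $\chi=\psi$, gives the projective factor.

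Suppose that $\psi(x)=\fg$, and let $y$ lie above $x$. By Levi's theorem the surjection $\fd_y\to\fg$ splits. So there is a homomorphism $\zeta:\fg\to\fs$ with $\zeta(X)(y)=-X(y)$ for all $X\in\fg$. It is non-zero, since otherwise $G$ would fix $x$ and $M$ would be a point. Thus $\zeta(\fg)$ is a copy of $\fg$ in $\fz$. It has trivial center, so $\ad_\fz$ is injective on it. Finally, $\ad_\fk\zeta(\fg)\subset\fh$ by the definition of $\fs$, and restriction to $\fz$ maps $H$ into $\overline\Gamma$. Hence
$$\fg\cong\ad_\fz\zeta(\fg)\subset\Lie(\overline\Gamma),$$
which is the second alternative. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}

Since $\nu$ is ergodic and has full support, every non-empty invariant open set is generic. Let $U_1,U_2,\dots$ be a base of non-empty open sets of $M$. The set of points with dense orbit is $T=\bigcap_jGU_j$, so it is Borel, invariant and conull. Lemma \ref{measure} gives an $N$-invariant probability measure $\lambda$ with $\lambda(T)=1$. By Poincar\'e recurrence, $\lambda$-almost every point of $T$ is recurrent for all the elements of a given basis of $\fn$. Theorem \ref{point} applies to such a point, and the invariant open set in its first alternative is generic.

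For the last assertion, the Zariski closure of a virtually solvable linear group is virtually solvable, which excludes the second alternative. \qed

\bigskip
We end with the second main result of Nevo and Zimmer \cite[Thm.~1.3]{nz}. For a parabolic subgroup $Q=M_QA_QN_Q\supset P$, let $\fq_0$ be the sum of $\Lie(A_QN_Q)$ and the non-compact simple ideals of $\Lie(M_Q)$. In \cite{nz} the subgroups $Q$ and $Q'$ below are those defining the maximal measurable and the maximal smooth projective factor. Maximality plays no role in our argument.

\begin{cor}{\bf The representation theorem for stationary measures.}
Let $(M,\omega,G,\nu)$ be a rigid analytic stationary system. Suppose that $\nu=\theta*\lambda$, where $\theta$ is a probability measure on $G$ and $\lambda$ is a $Q$-invariant probability measure on $M$. Then exactly one of the following holds.
\begin{enumerate}
\item The action is locally free on a generic set, and $\fq_0$ is a quotient of a subalgebra of $\Lie(\overline\Gamma)$.
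\item On an invariant generic set $M_0$ the stability algebras are non-zero and conjugate, and $M_0\cong G\times_{Q'}M'$ for some proper parabolic subgroup $Q'$ and some $Q'$-invariant submanifold $M'$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{recurrence} also holds when $\ad_\fk X$ is diagonalizable with integer eigenvalues. The action in its proof is then algebraic in the variable $e^t$, and one replaces the factor $\R$ of $R$ by $\R^*$. This applies to the coroots, which span $\fa=\Lie(A)$. The algebra $\fq_0$ is spanned by $\fa$ and by nilpotent elements, and $\lambda(T)=\nu(T)=1$. So Poincar\'e recurrence gives a point $x\in T$ with $\psi(x)\supset\fq_0$. Its stability algebra $\fg_x=\fd_y\cap\fg$ is an ideal of $\psi(x)$, and $\fg_x\neq\fg$.

If $\fg_x\ne0$, then $\psi(x)\ne\fg$ because $\fg$ is simple, and we obtain a projective factor $G/Q'$ as before. Lemma \ref{factor}(1), applied to the stability algebra on the open set where its dimension is minimal, shows that the stability algebras are generically conjugate. Taking for $M'$ the fiber over the base point of $G/Q'$ gives (2).

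If $\fg_x=0$, the action is locally free on a non-empty invariant open set. Let $\fd'\subset\fd_y$ be the preimage of $\fq_0$, and map it to $\Lie(\overline\Gamma)$ by $(X,Z)\mapsto\ad_\fz Z$. Suppose that $(X,Z)$ is in the kernel. Its bracket with any $(X',Z')\in\fd'$ is $([X,X'],0)$, so $[X,X']\in\fg_x=0$. Thus $X$ centralizes $\fq_0\supset\fa+\fn$. The centralizer of $\fa+\fn$ in $\fg$ is trivial, so $X=0$. The surjection $\fd'\to\fq_0$ therefore factors through a subalgebra of $\Lie(\overline\Gamma)$, which gives (1).
\end{proof}

\end{document}
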